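\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,geometry}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\DM}{\mathcal{DM}^\infty}
\newcommand{\Hn}{\mathcal H^{N-1}}
\newcommand{\K}{\mathcal K}
\newcommand{\uh}{\underline h}
\newcommand{\uu}{\underline u}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A solvability criterion for the $1$-Laplacian]{A solvability criterion for the $1$-Laplacian with a general singular term and measure data}
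\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the solvability of
$$
\left\{\begin{array}{ll}
-\Delta_1 u=h(u)\mu&\hbox{in }\Omega\,,\\
u=0&\hbox{on }\partial\Omega\,,
\end{array}\right.
$$
where $\Omega\subset\R^N$ is a bounded Lipschitz open set, $h$ is any positive continuous function, possibly infinite at zero, and $\mu$ is any nonnegative $\sigma$-finite Borel measure. Two capacitary conditions are necessary and sufficient for the existence of a finite nonnegative solution, and under them there is a minimal one. Solutions are meant in the usual sense whenever $\mu$ does not charge sets of finite $\Hn$ measure, in particular when $\mu$ is a measurable function. We prove that this class of data is optimal; beyond it the equation is solved in a relaxed sense. Sharp conditions for uniqueness, boundedness and $BV$ regularity are also given.
\end{abstract}

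\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded open set with Lipschitz boundary. The subject of this paper is the problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
\displaystyle-\Div\left(\frac{Du}{|Du|}\right)=h(u)\mu&\hbox{in }\Omega\,,\\
u=0&\hbox{on }\partial\Omega\,,
\end{array}\right.
\end{equation}
where $h$ is positive and continuous, possibly with $h(0)=\infty$, and $\mu$ is a nonnegative function or measure. We ask for which pairs $(h,\mu)$ a finite nonnegative solution exists.

The autonomous case $h\equiv1$, with $\mu=f$ a function, was studied in \cite{K,CT,MST1,MST2} as a limit of $p$-Laplace problems, solutions being understood as in \cite{ABCM}. There, a finite solution requires $\|f\|_{W^{-1,\infty}(\Omega)}\le1$. A nonlinearity can remove this obstruction. This was shown in \cite{DGS} for $h(s)=s^{-\gamma}$, $0<\gamma\le1$, and $f\in L^N(\Omega)$. General nonlinearities and data in $L^{N,\infty}(\Omega)$ were treated in \cite{DGOP}, under a smallness condition involving the behavior of $h$ at infinity.

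Our starting point is the theorem of Latorre, Oliva, Petitta and Segura de Le\'on \cite{LOPS}: a finite solution exists for every $0<f\in L^1(\Omega)$ if $h$ grows at most like a power at zero and $h(s)\to0$ as $s\to\infty$. They also observed that $(\inf h)\|f\|_{W^{-1,\infty}(\Omega)}\le1$ is necessary. Mart\'inez Aparicio, Oliva and Petitta \cite{MAOP} then removed the growth condition at zero, allowed more general right hand sides, and found $BV(\Omega)$ solutions under conditions linking the summability of $f$ with the upper limit of $h$ at infinity; for $f\in L^1(\Omega)$ their condition is $\limsup_{s\to\infty}sh(s)<\infty$. Hardy potentials were recently added in \cite{OCP}. In these works the datum is integrable. Moreover, if $h(0)=\infty$ and $f$ is allowed to vanish, the equation is obtained in the weakened form $-\chi^*_{\{u>0\}}\Div z=h(u)f$, where the field $z$ represents $Du/|Du|$.

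\medskip
Here we give a necessary and sufficient condition, with no assumption on the behavior of $h$ at zero or at infinity and with no summability assumption on the datum. Let $\Cp$ be the $1$-capacity relative to $\Omega$. Theorem \ref{main} states that \eqref{P} is solvable if and only if
\begin{itemize}
\item $\mu$ is finite outside sets of arbitrarily small capacity, and
\item for every set $A$ with $0<\mu(A)<\infty$ there is $s\ge0$ such that $h(s)\mu(A)\le\Cp(A)$.
\end{itemize}
Thus solvability depends on $h$ only through its infimum and through whether this is attained. For instance, the conclusion of \cite{LOPS} holds as soon as $\inf h=0$. It then holds for all nonnegative $f\in L^1(\Omega)$ and for many non-integrable $f$, and always without the factor $\chi^*_{\{u>0\}}$.

If $\mu$ does not charge sets of finite $\Hn$ measure, our solutions are solutions in the sense of \cite{LOPS}. Theorem \ref{sharp} shows that these are exactly the measures that can replace the Lebesgue measure in the existence theorem of \cite{LOPS}. For other measures a solution may have spikes on Lebesgue negligible sets, and we use a relaxed notion of solution. For decreasing $h$ and finite $\mu$ this is the notion selected by the $p$-Laplace approximation (Proposition \ref{plimit}).

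\medskip
Estimates on approximate solutions do not seem to reach such a criterion, since $h$ may be large on most of the half-line. We construct instead the level sets of the solution, as minimizers of a perimeter penalized by $\mu$. This is the method by which Barozzi, Gonzalez and Tamanini defined the variational mean curvature of a set \cite{BGT}; see \cite{B,GM} for versions with integrable weights and \cite{Fu} for a discrete analogue. Its link with \eqref{P} is known when $f\equiv1$, $h$ is a power and $\Omega$ is convex (see \cite{DGOP,MAOP,GPS}).

For a general measure the penalized functional is not lower semicontinuous in $L^1$; the admissible measures were identified by Schmidt \cite{S}. We therefore relax the perimeter with respect to a convergence that sees $\mu$, in the spirit of the thin obstacle problem \cite{CDLP}, and we replace compactness by a lattice argument.

\medskip
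Section \ref{prel} collects the tools. The main results are stated in Section \ref{results} and proved in Section \ref{proofs}. Section \ref{thin} deals with data charging sets of finite $\Hn$ measure, and Section \ref{final} contains remarks and examples.

\section{Preliminaries}\label{prel}

\subsection{Notation}
Unless otherwise stated $N\ge1$. All sets and functions are Borel, sets are contained in $\Omega$, $A^c=\Omega\setminus A$, and $0\cdot\infty=0$. We write $|E|$ for the Lebesgue measure of $E$ and $E^1$ for the set of points of $\Omega$ at which $E$ has density one. The outer normal to $\partial\Omega$ is $\nu$, and $T_k(s)=\max(-k,\min(s,k))$. We denote by $X$ the set of nonnegative Lipschitz functions with compact support in $\Omega$.

Throughout, $\mu$ is a nonnegative $\sigma$-finite Borel measure on $\Omega$, not necessarily locally finite. We set $m=\mathcal L^N+\mu$ and fix a finite measure $\overline m$ on $\Omega$ with the same null sets as $m$.

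\subsection{Functions of bounded variation and capacity}
We refer to \cite{AFP} for $BV$ functions. We set
$$\|v\|=\int_\Omega|Dv|+\int_{\partial\Omega}|v|\,d\Hn,\qquad P(E)=\|\chi_E\|\,,$$
with $\|v\|=\infty$ if $v\notin BV(\Omega)$. This norm is lower semicontinuous in $L^1(\Omega)$ and satisfies $\|\max(v,w)\|+\|\min(v,w)\|\le\|v\|+\|w\|$. The value of $v$ at a Lebesgue point $x$ is $\tilde v(x)$, and $v^*$ is the precise representative. If $v\in BV(\Omega)$, the points which are not Lebesgue points form a set which is $\sigma$-finite for $\Hn$.

\begin{lemma}\label{approx}
Let $v\in BV(\Omega)$ with $0\le v\le k$. There exist $\varphi_n\in C_c^\infty(\Omega)$ such that $0\le\varphi_n\le k$, $\int_\Omega|\nabla\varphi_n|\,dx\to\|v\|$, and $\varphi_n\to\tilde v$ at every Lebesgue point of $v$.
\end{lemma}
\begin{proof}
Let $\eta_n=\min\{1,(n\dist(\cdot,\partial\Omega)-1)^+\}$. The one-sided Minkowski content of a Lipschitz boundary equals its area (see \cite{ACV}), so $\|\eta_n\|\to P(\Omega)$. We have
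$$\|\min(v,k\eta_n)\|+\|\max(v,k\eta_n)\|\le\|v\|+k\|\eta_n\|\,,$$
and $\max(v,k\eta_n)\to k$ in $L^1(\Omega)$. By lower semicontinuity, $\limsup_n\|\min(v,k\eta_n)\|\le\|v\|$. It is now enough to mollify $\min(v,k\eta_n)$ at scale $1/(2n)$.
\end{proof}

The $1$-capacity of $A$ relative to $\Omega$ is
$$\Cp(A)=\inf\{P(U):\ U\hbox{ open},\ A\subset U\subset\Omega\}\,.$$
Its basic properties are classical, and we recall their proofs.

\begin{lemma}\label{cap}
The set function $\Cp$ is monotone and satisfies:
\begin{itemize}
\item[i)] $\Cp(A\cup B)+\Cp(A\cap B)\le\Cp(A)+\Cp(B)$;
\item[ii)] $\Cp(\bigcup_jA_j)=\lim_j\Cp(A_j)$ for every increasing sequence $A_j$;
\item[iii)] $\Cp(A)\le C_N\Hn(A)$, and $\Cp(A)=0$ only if $\Hn(A)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Property i) is inherited from $P$. For ii), take open sets $U_j\supset A_j$ with $P(U_j)\le\Cp(A_j)+\varepsilon2^{-j}$ and let $W_j=U_1\cup\dots\cup U_j$. Since $W_j\cap U_{j+1}\supset A_j$,
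$$P(W_{j+1})\le P(W_j)+\Cp(A_{j+1})-\Cp(A_j)+\varepsilon2^{-j-1}.$$
Hence $P(W_j)\le\Cp(A_j)+\varepsilon$, and lower semicontinuity gives ii). The inequality in iii) follows by covering $A$ with small balls when $A\subset\subset\Omega$, and then from ii). The last assertion follows from the boxing inequality \cite{G}: a bounded open set $U$ can be covered by balls whose radii satisfy $\sum_ir_i^{N-1}\le C_NP(U)$.
\end{proof}

We shall also use the inequality of Meyers and Ziemer \cite{MZ}: if $\mu_1$ is a measure on $\R^N$ with $\mu_1(B_r(x))\le Mr^{N-1}$ for all balls, then
\begin{equation}\label{mz}
\int_{\R^N}|\psi|\,d\mu_1\le C_NM\int_{\R^N}|\nabla\psi|\,dx\quad\hbox{for all Lipschitz $\psi$ with compact support.}
\end{equation}

\subsection{$L^\infty$-divergence-measure vector fields}
Let $\DM(\Omega)$ be the space of fields $z\in L^\infty(\Omega)^N$ whose divergence is a finite measure. We recall some facts from \cite{An,CF,C}. The measure $\Div z$ vanishes on $\Hn$-null sets. For $v\in BV_{\rm loc}(\Omega)\cap L^\infty(\Omega)$ the formula
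\begin{equation}\label{pair}
\langle(z,Dv),\varphi\rangle=-\int_\Omega v^*\varphi\,d\Div z-\int_\Omega v\,z\cdot\nabla\varphi\,dx\,,\qquad\varphi\in C^1_c(\Omega),
\end{equation}
defines a measure with $|(z,Dv)|\le\|z\|_\infty|Dv|$, which equals $z\cdot\nabla v\,dx$ if $v\in W^{1,1}(\Omega)$. The normal trace satisfies $|[z,\nu]|\le\|z\|_\infty$, and for $v\in BV(\Omega)\cap L^\infty(\Omega)$
\begin{equation}\label{green}
\int_\Omega v^*\,d\Div z+\int_\Omega(z,Dv)=\int_{\partial\Omega}v[z,\nu]\,d\Hn .
\end{equation}

We denote by $\K$ the set of nonnegative Borel measures $\sigma$ on $\Omega$ such that
$$\int_\Omega\varphi\,d\sigma\le\int_\Omega|\nabla\varphi|\,dx\qquad\hbox{for all }\varphi\in X\,,$$
that is, $\|\sigma\|_{W^{-1,\infty}(\Omega)}\le1$. By Lemma \ref{approx} and Fatou's Lemma, every $\sigma\in\K$ satisfies
\begin{equation}\label{Kcap}
\sigma(E^1)\le P(E)\quad\hbox{for all }E,\qquad\hbox{and hence}\qquad\sigma(A)\le\Cp(A)\le P(\Omega)\quad\hbox{for all }A\,.
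\end{equation}
Applying the Hahn--Banach Theorem to the functional $\nabla\varphi\mapsto\int_\Omega\varphi\,d\sigma$, one sees that a nonnegative measure $\sigma$ belongs to $\K$ if and only if $\sigma=-\Div z$ for some $z\in\DM(\Omega)$ with $\|z\|_\infty\le1$.

\subsection{Construction of a relaxed perimeter}
For a bounded function $v\ge0$ we define
$$V(v)=\inf\left\{\liminf_n\int_\Omega|\nabla\varphi_n|\,dx:\ \varphi_n\in X,\ \varphi_n\to v\ \ m\hbox{-a.e.}\right\},\qquad P_\mu(A)=V(\chi_A)\,.$$
These quantities do not change under modifications on $m$-null sets. By truncation we may require $\varphi_n\le\sup v$, and then $\varphi_n\to v$ in $L^1(\overline m)$. A diagonal argument in $L^1(\overline m)$ shows that the infimum is attained when finite, and that $V$ is lower semicontinuous along uniformly bounded sequences converging $m$-a.e. Clearly $V$ is convex and positively homogeneous. Taking maxima and minima of approximating sequences gives
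\begin{equation}\label{sub}
P_\mu(A\cup B)+P_\mu(A\cap B)\le P_\mu(A)+P_\mu(B)\,.
\end{equation}

\begin{lemma}\label{V}
Let $v\ge0$ be bounded.
\begin{itemize}
\item[i)] $\|v\|\le V(v)$, with equality if $m$-almost every $x$ is a Lebesgue point of $v$ and $\tilde v(x)=v(x)$. In particular $P_\mu(\Omega)=P(\Omega)$, and $P_\mu=P$ if $\mu\ll\mathcal L^N$.
\item[ii)] If $\sigma\in\K$ and $\sigma\ll\mu$, then $\int_\Omega v\,d\sigma\le V(v)$.
\item[iii)] $V(v)=\int_0^\infty P_\mu(\{v>t\})\,dt$.
\item[iv)] Every set $A$ contains a set $A'$ with $\mu(A\setminus A')=0$ and $\Cp(A')\le P_\mu(A)$. Every open set $U$ is contained in a set $B$ with $P_\mu(B)\le P(U)$.
\end{itemize}
\end{lemma}
\begin{proof}
Item i) follows from lower semicontinuity and Lemma \ref{approx}, and ii) from Fatou's Lemma.

iii) The integrand is lower semicontinuous from the right, hence measurable. Let $\tau_{t,\varepsilon}(s)=\min\{1,(s-t)^+/\varepsilon\}$. For $\varphi\in X$,
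$$\int_0^\infty\int_\Omega|\nabla\tau_{t,\varepsilon}(\varphi)|\,dx\,dt\le\int_\Omega|\nabla\varphi|\,dx\,.$$
Along an optimal sequence for $V(v)$, Fatou's Lemma gives $\int_0^\infty V(\tau_{t,\varepsilon}(v))\,dt\le V(v)$. Letting $\varepsilon\to0$ we get $\int_0^\infty P_\mu(\{v>t\})\,dt\le V(v)$. Conversely, for $0<\theta<1$ the function $v_{\delta,\theta}=\delta\sum_{i\ge0}\chi_{\{v>(i+\theta)\delta\}}$ differs from $v$ by at most $\delta$, and
$$V(v_{\delta,\theta})\le\delta\sum_{i\ge0}P_\mu(\{v>(i+\theta)\delta\})\,.$$
The mean of the right hand side over $\theta$ is $\int_0^\infty P_\mu(\{v>t\})\,dt$. We choose $\theta$ for which it does not exceed its mean and let $\delta\to0$.

iv) We may assume $P_\mu(A)<\infty$. Let $\varphi_n$ be optimal for $P_\mu(A)$, let $A'=\{x\in A:\varphi_n(x)\to1\}$, and let $0<\theta<1$. The classical coarea formula gives $\Cp(\{\varphi_n>\theta\})\le\theta^{-1}\int_\Omega|\nabla\varphi_n|\,dx$. Since $A'\subset\bigcup_j\bigcap_{n\ge j}\{\varphi_n>\theta\}$, Lemma \ref{cap} ii) yields $\Cp(A')\le\theta^{-1}P_\mu(A)$, and we let $\theta\to1$.

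If $U$ is open and $P(U)<\infty$, apply Lemma \ref{approx} to $\chi_U$. By Mazur's Lemma in $L^2(\overline m)$, convex combinations of the tails of the resulting sequence converge $m$-a.e.\ to a function $v$ with $0\le v\le1$, $v=1$ on $U$ and $V(v)\le P(U)$. By iii) we can take $B=\{v>t\}$ for a suitable $t\in(0,1)$.
\end{proof}

\section{Assumptions and main results}\label{results}

Our only assumption on the nonlinearity is that
$$h:[0,\infty)\to(0,\infty]\quad\hbox{is continuous, and finite on }(0,\infty)\,.$$
Functions $h$ with zeros are discussed in Section \ref{zeros}. We write
$$\ell=\inf h\,,\qquad\uh(s)=\min_{[0,s]}h\,.$$

\begin{defin}\label{defsol}
A function $u:\Omega\to[0,\infty)$, with $T_k(u)\in BV_{\rm loc}(\Omega)$ for all $k>0$, is a \emph{solution} to \eqref{P} if for every $k>0$
\begin{equation}\label{d0}
\mu\hbox{-a.e. }x\hbox{ is a Lebesgue point of }T_k(u)\hbox{ and }\widetilde{T_k(u)}(x)=T_k(u(x))\,,
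\end{equation}
and there is $z\in\DM(\Omega)$ with $\|z\|_\infty\le1$ such that
\begin{align}
&-\Div z=h(u)\mu\quad\hbox{as measures in }\Omega\,,\label{d1}\\
&(z,DT_k(u))=|DT_k(u)|\quad\hbox{as measures in $\Omega$, for all }k>0\,,\label{d2}
\end{align}
and, for $\Hn$-a.e.\ $x\in\partial\Omega$,
\begin{equation}\label{d3}
[z,\nu](x)=-1\qquad\hbox{or}\qquad\lim_{r\to0}\fint_{\Omega\cap B_r(x)}T_k(u)\,dy=0\ \hbox{ for all }k>0\,.
\end{equation}
\end{defin}

\begin{remark}
If $\mu=f\,dx$, then \eqref{d0} is automatic and this is Definition 3.1 of \cite{LOPS}, for finite functions. In general \eqref{d0} fixes the meaning of $h(u)\mu$. Assigning a value to $h(u)$ on the jump set would give nothing more. Indeed, by the formula for the jump part of the pairing in \cite{CDC}, \eqref{d2} forces the two normal traces of $z$ to agree there, so that $\Div z$ does not charge that set.
\end{remark}

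For general measures we express \eqref{d2} and \eqref{d3} by approximation.

\begin{defin}\label{defrel}
A function $u:\Omega\to[0,\infty)$ is a \emph{relaxed solution} to \eqref{P} if there is $z\in\DM(\Omega)$ with $\|z\|_\infty\le1$ satisfying \eqref{d1} and if, for every $k>0$, there are $\varphi_n\in X$ with $\varphi_n\le k$ such that
\begin{equation}\label{d4}
\varphi_n\to T_k(u)\ \ m\hbox{-a.e.},\qquad\int_\Omega\big(|\nabla\varphi_n|-z\cdot\nabla\varphi_n\big)\,dx\to0\,.
\end{equation}
\end{defin}

We shall see in Lemma \ref{equiv} that solutions are precisely the relaxed solutions satisfying \eqref{d0}. The conditions on the data are
\begin{gather}
\inf\{\Cp(A):\ \mu(\Omega\setminus A)<\infty\}=0\,,\tag{C1}\label{C1}\\
\hbox{if }0<\mu(A)<\infty,\hbox{ then }\ h(s)\mu(A)\le\Cp(A)\ \hbox{ for some }s\ge0\,.\tag{C2}\label{C2}
\end{gather}
The first one holds for every finite measure. It is a global version, for the $1$-capacity, of the quasi-integrability of \cite{OrP}.

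\begin{theorem}\label{main}
Problem \eqref{P} has a relaxed solution if and only if \eqref{C1} and \eqref{C2} hold. In this case there is a relaxed solution $\uu$ such that $\uu\le u$ $m$-a.e.\ for every relaxed solution $u$.

If $\mu$ vanishes on all sets of finite $\Hn$ measure, then relaxed solutions and solutions coincide.
\end{theorem}

For functions the criterion reads as follows.

\begin{corollary}\label{functions}
Let $f:\Omega\to[0,\infty)$ be measurable and let $\mu=f\,dx$. Problem \eqref{P} has a solution in the sense of Definition \ref{defsol} if and only if one of the following holds:
\begin{itemize}
\item[i)] $\ell=0$ and $\inf\{P(E):\int_{\Omega\setminus E}f\,dx<\infty\}=0$;
\item[ii)] $\ell>0$ is attained by $h$, and $\ell\int_Ef\,dx\le P(E)$ for every $E\subset\Omega$;
\item[iii)] $\ell>0$ is not attained by $h$, and $\ell\int_Ef\,dx<P(E)$ whenever $0<P(E)<\infty$.
\end{itemize}
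\end{corollary}

Theorem 3.3 of \cite{LOPS} is contained in case i), with $E=\emptyset$. The next result extends the uniqueness theorem of \cite{LOPS} to measures, without restrictions on the class of solutions, and gives its converse.

\begin{theorem}\label{unique}
If $h$ is strictly decreasing, any two relaxed solutions to \eqref{P} coincide $\mu$-a.e. If $h$ is not strictly decreasing, there is $0<f\in L^1(\Omega)$ for which \eqref{P} has two different solutions.
\end{theorem}

\begin{proposition}\label{reg}
{\rm i)} Problem \eqref{P} has a bounded relaxed solution if and only if $h(s)\mu\in\K$ for some $s\ge0$. The least such $s$ equals $\|\uu\|_{L^\infty(m)}$.

{\rm ii)} Let $N\ge2$. Problem \eqref{P} has a solution in $BV(\Omega)$ for every $0\le f\in L^1(\Omega)$ if and only if $\limsup_{s\to\infty}s\,\uh(s)<\infty$.
\end{proposition}

\section{Proof of the results of Section \ref{results}}\label{proofs}

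\subsection{The notions of solution}
We first rewrite the problem in terms of level sets.

\begin{lemma}\label{level}
Let $u:\Omega\to[0,\infty)$ and $\sigma=h(u)\mu$. Then $u$ is a relaxed solution if and only if $\sigma\in\K$ and
\begin{equation}\label{tight}
P_\mu(\{u>t\})=\sigma(\{u>t\})\qquad\hbox{for all }t\ge0\,.
\end{equation}
In this case any $z$ with $\|z\|_\infty\le1$ and $-\Div z=\sigma$ can be used in Definition \ref{defrel}.
\end{lemma}
\begin{proof}
A field $z$ with $\|z\|_\infty\le1$ satisfying \eqref{d1} exists if and only if $\sigma\in\K$. For any such $z$, if $\varphi_n\in X$, $\varphi_n\le k$ and $\varphi_n\to T_k(u)$ $m$-a.e., then
$$\int_\Omega z\cdot\nabla\varphi_n\,dx=\int_\Omega\varphi_n\,d\sigma\to\int_\Omega T_k(u)\,d\sigma\,.$$
By Lemma \ref{V} ii), a sequence as in \eqref{d4} therefore exists if and only if
\begin{equation}\label{energy}
V(T_k(u))=\int_\Omega T_k(u)\,d\sigma\,.
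\end{equation}
By Lemma \ref{V} ii) and iii), \eqref{energy} holds for all $k$ if and only if the equality in \eqref{tight} holds for almost every $t$. It then holds for every $t\ge0$, by lower semicontinuity as $t'\downarrow t$.
\end{proof}

\begin{lemma}\label{equiv}
A function $u$ is a solution if and only if it is a relaxed solution satisfying \eqref{d0}.
\end{lemma}
\begin{proof}
Assume \eqref{d0} and \eqref{d1}, with $\|z\|_\infty\le1$, and put $v=T_k(u)$, $\sigma=h(u)\mu$. If $u$ is a relaxed solution, then $v\in BV(\Omega)$ by \eqref{energy}. The same is true if $u$ is a solution. Indeed, let $\varphi_n$ be given by Lemma \ref{approx} for the constant function $1$. By \eqref{d2} and \eqref{pair},
$$\int_\Omega\varphi_n|Dv|\le k\sigma(\Omega)+k\int_\Omega|\nabla\varphi_n|\,dx\,,$$
and Fatou's Lemma gives $|Dv|(\Omega)\le2kP(\Omega)$.

Now $V(v)=\|v\|$ by Lemma \ref{V} i), while \eqref{green} gives
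$$\int_\Omega v\,d\sigma=\int_\Omega(z,Dv)-\int_{\partial\Omega}v[z,\nu]\,d\Hn\le\|v\|\,.$$
Equality holds if and only if $(z,Dv)=|Dv|$ and $v(1+[z,\nu])=0$ on $\partial\Omega$. Hence \eqref{energy}, for all $k$, is equivalent to \eqref{d2} and \eqref{d3}.
\end{proof}

\begin{lemma}\label{nospike}
Assume that $\mu$ vanishes on all sets of finite $\Hn$ measure. If $V(v)<\infty$, then $\mu$-a.e.\ $x$ is a Lebesgue point of $v$ and $\tilde v(x)=v(x)$.
\end{lemma}
\begin{proof}
Since $v\in BV(\Omega)$, $\mu$-almost every point is a Lebesgue point. It suffices to prove that $\tilde v=v$ almost everywhere for the restriction $\mu_0$ of $\mu$ to a set of finite measure. For $t>0$, the set where $\limsup_{r\to0}r^{1-N}\mu_0(B_r(x))\ge t$ has finite $\Hn$ measure \cite[Theorem 2.56]{AFP}, so it is $\mu_0$-null. By Egorov's Theorem we may restrict $\mu_0$ further and assume that
$$\omega(\delta):=\sup\{r^{1-N}\mu_0(B_r(x)):\ x\in\R^N,\ r\le\delta\}\to0\qquad\hbox{as }\delta\to0\,.$$
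Take a smooth partition of unity $(\zeta_i)$ of $\R^N$ subordinate to balls $B_i$ of radius $\delta$ with bounded overlap, with $|\nabla\zeta_i|\le C/\delta$. The restriction of $\mu_0$ to $B_i$ satisfies the hypothesis of \eqref{mz} with $M=\omega(\delta)$. Let $\rho_\delta$ be a standard mollifier, let $\varphi\in X$ and $\psi=\varphi-\varphi*\rho_\delta$. Applying \eqref{mz} to each $\zeta_i\psi$ and summing,
$$\int_{\R^N}|\psi|\,d\mu_0\le C\omega(\delta)\int_{\R^N}\left(|\nabla\psi|+\frac{|\psi|}\delta\right)dx\le C\omega(\delta)\int_\Omega|\nabla\varphi|\,dx\,.$$
Along an optimal sequence for $V(v)$, Fatou's Lemma gives $\int|v-v*\rho_\delta|\,d\mu_0\le C\omega(\delta)V(v)$, where $v$ is extended by zero. Letting $\delta\to0$ we obtain $v=\tilde v$ $\mu_0$-a.e.
\end{proof}

\subsection{A curvature associated with the datum}
In this subsection $h$ plays no role. For $\lambda>0$ let
$$J_\lambda(A)=P_\mu(A)+\lambda\mu(A^c)\,.$$

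\begin{lemma}\label{minimizers}
$J_\lambda$ has a minimizer $A_\lambda$ which is contained, up to an $m$-null set, in every other minimizer. If $\lambda<\lambda'$, then $A_\lambda\subset A_{\lambda'}$ up to an $m$-null set.
\end{lemma}
\begin{proof}
Let $j=\inf J_\lambda\le J_\lambda(\Omega)=P(\Omega)$. The functional $J_\lambda$ is lower semicontinuous under $m$-a.e.\ convergence and satisfies the inequality \eqref{sub}. Hence $J_\lambda(A)\le j+a$ and $J_\lambda(B)\le j+b$ imply that both $J_\lambda(A\cup B)$ and $J_\lambda(A\cap B)$ are at most $j+a+b$.

Choose $C_n$ with $J_\lambda(C_n)\le j+2^{-n}$. Then $J_\lambda(\bigcup_{n\ge i}C_n)\le j+2^{1-i}$, and so $\bigcap_i\bigcup_{n\ge i}C_n$ is a minimizer. In the same way, countable intersections of minimizers are minimizers. Thus there is a minimizer $A_\lambda$ of least $\overline m$ measure, and it has the required property. Finally, by \eqref{sub},
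$$J_\lambda(A_\lambda\cap A_{\lambda'})+J_{\lambda'}(A_\lambda\cup A_{\lambda'})\le J_\lambda(A_\lambda)+J_{\lambda'}(A_{\lambda'})-(\lambda'-\lambda)\mu(A_\lambda\setminus A_{\lambda'})\,.$$
So $A_\lambda\cap A_{\lambda'}$ minimizes $J_\lambda$, which gives the inclusion.
\end{proof}

From now on $a,b,q$ are positive rationals. After modifications on $m$-null sets, the sets $A_q$ are increasing in $q$. Following \cite{BGT} we define
$$H(x)=\inf\{q:\ x\in A_q\}\in[0,\infty]\,,\qquad\hbox{so that}\qquad\{H<\lambda\}=\bigcup_{q<\lambda}A_q\,.$$
Since $q\mu(A_q^c)\le P(\Omega)$, the function $H$ is finite $\mu$-a.e. We also note that, by Lemma \ref{V} iv), condition \eqref{C1} is equivalent to
\begin{equation}\label{C1bis}
\inf\{P_\mu(A):\ \mu(A^c)<\infty\}=0\,.
\end{equation}

\begin{lemma}\label{H}
Assume \eqref{C1}. Then $H\mu\in\K$ and
\begin{equation}\label{Htight}
P_\mu(\{H<\lambda\})=\int_{\{H<\lambda\}}H\,d\mu\qquad\hbox{for all }0<\lambda\le\infty\,.
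\end{equation}
\end{lemma}
\begin{proof}
Let $a<b$ and let $B$ be any set. The inequality $J_b(A_b)\le J_b(A_a)$ reads
\begin{equation}\label{up}
P_\mu(A_b)\le P_\mu(A_a)+b\,\mu(A_b\setminus A_a)\,.
\end{equation}
Comparing $A_a$ with $A_a\cup(B\cap A_b)$ in $J_a$ gives
$$P_\mu(A_a)+a\,\mu\big(B\cap(A_b\setminus A_a)\big)\le P_\mu\big(A_a\cup(B\cap A_b)\big)\,.$$
Adding $P_\mu(B\cap A_a)$ and applying \eqref{sub} to $A_a$ and $B\cap A_b$, we get
\begin{equation}\label{down}
P_\mu(B\cap A_a)+a\,\mu\big(B\cap(A_b\setminus A_a)\big)\le P_\mu(B\cap A_b)\,.
\end{equation}
Moreover $P_\mu(A_b)\le P_\mu(A_b\cup B)$ by minimality, so that $P_\mu(B\cap A_b)\le P_\mu(B)$ by \eqref{sub}.

Observe that $a\le H\le b$ on $A_b\setminus A_a$, and that this set has finite $\mu$ measure. We apply \eqref{up} and \eqref{down} to consecutive points of a rational partition of $[a,b]$, sum, and let the mesh tend to zero. This gives
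\begin{equation}\label{both}
P_\mu(A_b)\le P_\mu(A_a)+\int_{A_b\setminus A_a}H\,d\mu\,,\qquad\int_{B\cap(A_b\setminus A_a)}H\,d\mu\le P_\mu(B)\,.
\end{equation}
Since $H=0$ on $\bigcap_aA_a$ and $\mu(\bigcap_bA_b^c)=0$, the second inequality yields
\begin{equation}\label{Hadm}
\int_BH\,d\mu\le P_\mu(B)\qquad\hbox{for every }B\,.
\end{equation}
Taking $B=\{\varphi>t\}$ with $\varphi\in X$ and integrating in $t$, Lemma \ref{V} iii) gives $\int_\Omega\varphi H\,d\mu\le V(\varphi)\le\int_\Omega|\nabla\varphi|\,dx$. Thus $H\mu\in\K$.

For every set $C$ we have $P_\mu(A_a)\le P_\mu(C)+a\mu(C^c)$. By \eqref{C1bis} it follows that $P_\mu(A_a)\to0$ as $a\to0$. The first inequality in \eqref{both} then gives $P_\mu(A_b)\le\int_{A_b}H\,d\mu$. Letting $b\uparrow\lambda$, and using lower semicontinuity and \eqref{Hadm}, we obtain \eqref{Htight}.
\end{proof}

\subsection{Proof of the main existence result}

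\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: necessity.} Let $u$ be a relaxed solution and let $\sigma=h(u)\mu\in\K$. For $t>0$ we have $\uh(t)\mu(\{u\le t\})\le\sigma(\Omega)<\infty$. On the other hand $P_\mu(\{u>t\})=\sigma(\{u>t\})\to0$ as $t\to\infty$. This proves \eqref{C1bis}, hence \eqref{C1}. If $0<\mu(A)<\infty$, then $\int_Ah(u)\,d\mu\le\Cp(A)$ by \eqref{Kcap}. So \eqref{C2} holds with $s=u(x)$ for some $x\in A$.

\emph{Step 2: the blow-up set is negligible.} Assume \eqref{C1} and \eqref{C2}, and let
$$Z=\bigcap_{t>0}\{H<\uh(t)\}=\{x:\ H(x)<h(s)\hbox{ for all }s\ge0\}\,.$$
Letting $t\to\infty$ in \eqref{Htight} with $\lambda=\uh(t)$ we get $P_\mu(Z)\le\int_ZH\,d\mu$. By Lemma \ref{V} iv) there is $Z'\subset Z$ with
$$\mu(Z\setminus Z')=0\,,\qquad\Cp(Z')\le\int_{Z'}H\,d\mu\,.$$
Suppose that $\mu(Z)>0$. If $\ell=0$, then $H=0$ on $Z$ and $\Cp(Z')=0$. Any subset of $Z'$ of finite positive measure then violates \eqref{C2}. If $\ell>0$, then \eqref{C2} gives $\ell\mu(A)\le P(\Omega)$ for all $A$ of finite measure, so $\mu$ is finite. Thus $\Cp(Z')<h(s)\mu(Z')$ for every $s\ge0$, again against \eqref{C2}. Therefore $\mu(Z)=0$. It follows that $P(Z)\le P_\mu(Z)=0$, so $m(Z)=0$.

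\emph{Step 3: existence.} Set $\uu=0$ on $Z$ and
\begin{equation}\label{formula}
\uu(x)=\min\{s\ge0:\ h(s)\le H(x)\}\qquad\hbox{for }x\notin Z\,.
\end{equation}
Then $\uu$ is finite and
$$\{\uu>t\}=\{H<\uh(t)\}\setminus Z\qquad\hbox{for all }t\ge0\,.$$
Outside $Z$ we have $h(\uu)\le H$. By continuity of $h$, equality holds where $\uu>0$. Hence $\sigma=h(\uu)\mu\le H\mu$ belongs to $\K$, and \eqref{Htight} with $\lambda=\uh(t)$ gives \eqref{tight}. By Lemma \ref{level}, $\uu$ is a relaxed solution.

\emph{Step 4: minimality.} Let $u$ be a relaxed solution, $\sigma=h(u)\mu$, $B=\{u>t\}$ and $q<\uh(t)$. Since $h(u)>q$ on $B^c$, Lemma \ref{V} ii) and \eqref{tight} give
$$P_\mu(A_q\cup B)\ge\sigma(A_q\cup B)\ge P_\mu(B)+q\mu(A_q\setminus B)\,.$$
By \eqref{sub}, $P_\mu(A_q\cap B)+q\mu(A_q\setminus B)\le P_\mu(A_q)$, that is, $J_q(A_q\cap B)\le J_q(A_q)$. By Lemma \ref{minimizers}, $A_q\subset B$ up to an $m$-null set. Taking the union over $q$, we find that $\{\uu>t\}\subset\{u>t\}$ up to an $m$-null set for every $t$. Hence $\uu\le u$ $m$-a.e.

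The last assertion of the theorem follows from \eqref{energy} and Lemmas \ref{equiv} and \ref{nospike}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{functions}]
Here $P_\mu=P$, and solutions and relaxed solutions coincide. If $\ell=0$, then \eqref{C2} always holds, because sets of positive Lebesgue measure have positive capacity. The condition in i) is \eqref{C1bis}.

Let $\ell>0$. If $u$ is a solution, then $\int_Eh(u)f\,dx\le P(E)$ by Lemma \ref{V} ii), which gives ii) or iii). Conversely, assume ii) or iii). Taking $E=\Omega$ shows that $f\in L^1(\Omega)$, so \eqref{C1} holds. Let $\mu(A)>0$. Compactness in $BV$, applied to a minimizing sequence for $\Cp(A)$, gives a set $E\supset A$ with $P(E)\le\Cp(A)$. In both cases there is $s$ with $h(s)\mu(E)\le P(E)$, and \eqref{C2} follows.
\end{proof}

\subsection{Proof of the regularity and uniqueness results}

\begin{proof}[Proof of Proposition \ref{reg}]
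i) Let $u\le M$ be a relaxed solution and choose $s\le M$ with $h(s)=\uh(M)$. Then $h(s)\mu\le h(u)\mu$, so $h(s)\mu\in\K$. Conversely, let $h(s)\mu\in\K$. By \eqref{Kcap}, $\mu$ is finite and \eqref{C2} holds, so $\uu$ exists. On $A=\{\uu>s\}$ we have $h(\uu)<h(s)$, while
$$h(s)\mu(A)\le P_\mu(A)=\int_Ah(\uu)\,d\mu\,.$$
Hence $\mu(A)=0$, then $P_\mu(A)=0$, and so $\uu\le s$ $m$-a.e.

ii) If the upper limit is finite, then $\ell=0$ and $\uu$ exists. By \eqref{formula} we have $h(\uu)=\uh(\uu)$. Thus \eqref{energy} and \eqref{Kcap} give
$$\|T_k(\uu)\|\le P(\Omega)+\|f\|_{L^1(\Omega)}\sup_{s\ge1}s\,\uh(s)\qquad\hbox{for all }k>0\,,$$
and $\uu\in BV(\Omega)$.

Otherwise, choose $s_j\ge1$ such that $\lambda_j=\uh(s_j)$ satisfies $s_j\lambda_j\ge4^j$. For $c>0$ small there are balls $B_j\subset\Omega$ with $P(B_j)=c2^{-j}\lambda_j$. Let
$$f=\sum_{j\ge1}\frac{2P(B_j)}{\lambda_j|B_j|}\chi_{B_j}\in L^1(\Omega)\,.$$
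Any solution $u$ satisfies $\lambda_j\int_{B_j\cap\{u\le s_j\}}f\,dx\le P(B_j)$, so $u>s_j$ on at least half of $B_j$. Therefore $\|u\|_{L^{N/(N-1)}(\Omega)}\ge c_Ns_jP(B_j)\ge c_Nc\,2^j$ for all $j$, and $u\notin BV(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Let $h$ be strictly decreasing and let $u_1,u_2$ be relaxed solutions. Put $\sigma_i=h(u_i)\mu$ and $E_i=\{u_i>t\}$. By Lemma \ref{V} ii), \eqref{sub} and \eqref{tight},
$$\sigma_1(E_1\cap E_2)+\sigma_2(E_1\cup E_2)\le\sigma_1(E_1)+\sigma_2(E_2)\,.$$
This means $\sigma_2(E_1\setminus E_2)\le\sigma_1(E_1\setminus E_2)<\infty$. Since $h(u_2)>h(u_1)$ on $E_1\setminus E_2$, this set is $\mu$-null. As $t$ is arbitrary, $u_1\le u_2$ $\mu$-a.e., and equality follows by symmetry.

Now suppose that $h(s_1)\le h(s_2)$ for some $s_1<s_2$. Let $H$ be the function of Lemma \ref{H} for the Lebesgue measure. By \eqref{Htight} with $\lambda=\infty$ we have $\int_\Omega H\,dx=P(\Omega)$. Letting $\lambda\to0$ we get $P(\{H=0\})=0$, so $H>0$ a.e. Take $f=H/h(s_2)$. By Lemma \ref{level} the constant $s_2$ is a solution. Since $h(s_1)f\le H$, Proposition \ref{reg} i) gives $\uu\le s_1$.
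\end{proof}

\section{The case of a datum charging sets of finite $\Hn$ measure}\label{thin}

We now determine which measures can replace the Lebesgue measure in the existence theorem for integrable data. In particular, the hypothesis in the last part of Theorem \ref{main} is optimal.

\begin{theorem}\label{sharp}
Let $N\ge2$ and $\inf h=0$. Consider problem \eqref{P} with the data $f\mu$, where $0\le f\in L^1(\Omega,\mu)$.
\begin{itemize}
\item[i)] There is a relaxed solution for every such $f$ if and only if $\mu$ vanishes on all sets of zero $\Hn$ measure.
\item[ii)] There is a solution for every such $f$ if and only if $\mu$ vanishes on all sets of finite $\Hn$ measure.
\end{itemize}
\end{theorem}
\begin{proof}
The measure $f\mu$ is finite, so it satisfies \eqref{C1}. Since $\ell=0$, it satisfies \eqref{C2} exactly when it vanishes on sets of zero capacity. Hence i) and the ``if'' part of ii) follow from Theorem \ref{main} and Lemma \ref{cap} iii).

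For the remaining implication, by i) we may assume that $\mu\ll\Hn$. Suppose that $\mu$ charges a set $S$ with $\Hn(S)<\infty$. By the Radon--Nikod\'ym Theorem we can shrink $S$ so that $0<\mu(S)<\infty$ and $\mu$ and $\Hn$ have the same null subsets of $S$. In particular $\Cp(S)>0$.

\emph{Step 1: a set in which every piece contributes to the capacity.} Let $K_0=S$. Given $K_j$, consider its subsets of capacity $\Cp(S)$, and choose among them $K_{j+1}$ with $\Hn$ measure within $2^{-j}$ of the infimum. Let $K=\bigcap_jK_j$. By Lemma \ref{cap}, $\Cp(K)\ge\Cp(K_j)-C_N\Hn(K_j\setminus K)$, so $\Cp(K)=\Cp(S)$.

If $B\subset K$ and $\Cp(K\setminus B)=\Cp(K)$, then $\Hn(K)\le\Hn(K_{j+1})\le\Hn(K\setminus B)+2^{-j}$ for all $j$. Thus $\Hn(B)=0$. Applying Lemma \ref{cap} i) to $A$ and $K\setminus B$, we deduce that
\begin{equation}\label{strict}
\Cp(A\setminus B)<\Cp(A)\qquad\hbox{whenever }B\subset A\subset K\hbox{ and }\Hn(B)>0\,.
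\end{equation}

\emph{Step 2: the datum.} Let $(O_i)_{i\ge1}$ be a base of open subsets of $\Omega$. Since $N\ge2$, $\Hn$ has no atoms in $K$. So, whenever $\Hn(K\cap O_i)>0$, we can choose $B_i\subset K\cap O_i$ with $0<\Hn(B_i)\le2^{-i-1}\Hn(K)$. The set $K'=K\setminus\bigcup_iB_i$ has positive measure. By \eqref{strict},
\begin{equation}\label{strict2}
\Cp(K'\cap O)<\Cp(K\cap O)\qquad\hbox{for every open set $O$ with }\Hn(K\cap O)>0\,.
\end{equation}
We take $f=t\chi_{K'}$, with $t>0$ such that $t\,h(0)\mu(K')>P(\Omega)$.

\emph{Step 3: nonexistence.} Suppose that $u$ is a solution with datum $f\mu$. Let $\sigma=h(u)f\mu$ and $E=\{u>0\}$. Since $\sigma(\Omega)\le P(\Omega)$, the choice of $t$ gives $\sigma(E)>0$. By \eqref{d0}, $\sigma(E\setminus E^1)=0$. Hence Lemmas \ref{equiv} and \ref{level} and \eqref{Kcap} yield
\begin{equation}\label{outward}
P(E)\le\sigma(E)\le\sigma(E^1)\le P(F)\qquad\hbox{whenever }E\subset F\subset\Omega\,.
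\end{equation}
The usual density estimate shows that $O=E^1$ is open. Indeed, let $x\in\Omega$ and $g(r)=|B_r(x)\setminus E|$. Taking $F=E\cup B_r(x)$ in \eqref{outward} gives $|D\chi_E|(B_r(x))\le g'(r)$ for almost every small $r$. Thus $P(B_r(x)\setminus E)\le2g'(r)$, and $g'\ge c_Ng^{(N-1)/N}$ by the isoperimetric inequality. So either $g(r)\ge cr^N$ for all small $r$, and then $x\notin E^1$, or $g(r)=0$ for some $r>0$, and then $B_r(x)\subset E^1$.

Since $O$ and $E$ differ by a Lebesgue null set, \eqref{outward} and \eqref{Kcap} give
$$\Cp(K\cap O)\le P(O)=P(E)\le\sigma(O)=\sigma(K'\cap O)\le\Cp(K'\cap O)\,.$$
As $\sigma(O)>0$, we have $\Hn(K\cap O)>0$, and this contradicts \eqref{strict2}.
\end{proof}

Next we show that relaxed solutions are the limits of $p$-Laplace problems. If a relaxed solution exists, then $\mu\ll\Hn$ by \eqref{C2}. Thus Sobolev functions, identified with their precise representatives, are defined $\mu$-a.e.

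\begin{proposition}\label{plimit}
Let $h$ be strictly decreasing, let $\mu$ be finite and let $u$ be a relaxed solution. For $p>1$ let $h_p=T_{1/(p-1)}(h)$, and let $0\le\theta_p\le1$ be such that $\theta_p\to1$ $\mu$-a.e.\ as $p\to1^+$. Assume that $0\le u_p\in W_0^{1,p}(\Omega)$ satisfies
$$\int_\Omega|\nabla u_p|^{p-2}\nabla u_p\cdot\nabla\phi\,dx=\int_\Omega h_p(u_p)\theta_p\phi\,d\mu\qquad\hbox{for all }\phi\in W_0^{1,p}(\Omega)\cap L^\infty(\Omega)\,.$$
Then $u_p\to u$ in $\mu$-measure as $p\to1^+$.
\end{proposition}

Such functions $u_p$ exist, by minimization, whenever $\theta_p\mu\in W^{-1,p'}(\Omega)$; one possible choice is $\theta_p=\chi_{\{u\le1/(p-1)\}}$. If $\mu=f\,dx$ and $\theta_pf=T_{1/(p-1)}(f)$, this is the scheme used in \cite{LOPS}.

\begin{proof}
We use Minty's argument, with test functions of the type introduced in \cite{B6}. Fix $0<\varepsilon<1$, $M\ge h(\varepsilon)$ and $\psi\in X$. Let $\Theta(s)=T_1(s-T_\varepsilon(s))$ and $\phi=\Theta(u_p-\psi)$. By convexity and Young's inequality,
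$$|\nabla u_p|^{p-2}\nabla u_p\cdot\nabla(u_p-\psi)\ge|\nabla u_p|-\frac{p-1}p-\frac{|\nabla\psi|^p}p\ge z\cdot\nabla(u_p-\psi)-\big(|\nabla\psi|-z\cdot\nabla\psi\big)-o(1)\,,$$
where $o(1)\to0$ uniformly as $p\to1^+$. We multiply by $\Theta'(u_p-\psi)\in[0,1]$ and integrate. Since $\int_\Omega z\cdot\nabla\phi\,dx=\int_\Omega h(u)\phi\,d\mu$ by \eqref{green}, we obtain
$$\limsup_{p\to1^+}\int_\Omega\big(h(u)-\theta_ph_p(u_p)\big)\Theta(u_p-\psi)\,d\mu\le\int_\Omega\big(|\nabla\psi|-z\cdot\nabla\psi\big)\,dx\,.$$
Let $g_M=T_M(h)$. For $p$ close to $1$ we have $h_p(u_p)\ge g_M(u_p)$, with equality where $\phi>0$, because $u_p>\varepsilon$ there. So we may replace $h_p$ by $g_M$, and then $\theta_p$ by $1$ by dominated convergence.

By \eqref{d4}, we can let $\psi\to u$ in $\mu$-measure in such a way that the right hand side tends to zero. Since $|\Theta(u_p-\psi)-\Theta(u_p-u)|\le\min\{2,|\psi-u|\}$ and $h(u)\in L^1(\Omega,\mu)$, it follows that
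$$\limsup_{p\to1^+}\int_\Omega\big(g_M(u)-g_M(u_p)\big)\Theta(u_p-u)\,d\mu\le\int_\Omega(h(u)-M)^+\,d\mu\,.$$
The integrand on the left is nonnegative and nondecreasing in $M$, while the right hand side vanishes as $M\to\infty$. Hence the left hand side is zero for every $M$. On the set $\{h(u)<M,\ |u_p-u|\ge2\varepsilon\}$ that integrand is bounded below by a positive function independent of $p$, so the measure of this set tends to zero. We conclude because $h(u)<\infty$ $\mu$-a.e.
\end{proof}

\section{Remarks and examples}\label{final}

\subsection{The case in which $h$ vanishes}\label{zeros}
Let $h\ge0$ have a first zero $\tilde s$, and assume \eqref{C1}. Then the set $Z$ in the proof of Theorem \ref{main} is empty, and \eqref{formula} defines a function $\uu\le\tilde s$. Step 3 of that proof applies unchanged, the level sets being empty for $t\ge\tilde s$. Hence $\uu$ is a bounded relaxed solution. This covers every finite measure, and extends the result for $L^1$ data in \cite[Section 6.1]{LOPS}. We do not claim that \eqref{C1} is necessary for such $h$.

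\subsection{Examples}
In what follows $N\ge2$, $\Omega=B_1(0)$ and $x=(x',x_N)$. The first two examples show that solvability is decided neither by the summability of the datum nor by its norm in $W^{-1,\infty}(\Omega)$.

\begin{example}
The datum $f=|x|^{-q}$ satisfies the condition in Corollary \ref{functions} i) for every $q>0$, as one sees by taking small balls centered at the origin. So a solution exists whenever $\inf h=0$.

On the other hand, for $f=|x_N|^{-1}$ there is no solution, whatever the positive function $h$ is. Indeed, if $\int_{E^c}f\,dx<\infty$, then $E$ meets almost every vertical chord of $\Omega$ in a set of positive length. Hence $P(E)\ge2\Hn(\{x\in\Omega:x_N=0\})$, and \eqref{C1bis} fails.
\end{example}

\begin{example}
Let $h(s)=1+1/s$, so that $\ell=1$ is not attained. Consider
$$f_1=N\,,\qquad f_2=\frac{N-1}{|x|(1+|x|)}\,.$$
Both have norm one in $W^{-1,\infty}(\Omega)$. The upper bound follows from $f_1=\Div x$ and $f_2\le\Div(x/|x|)$, and the lower bound from testing with $B_1(0)$ and with small balls, respectively. Since $\int_\Omega f_1\,dx=P(\Omega)$, there is no solution for $f_1$. For $f_2$ the function $u=1/|x|$ is a solution, with $z=-x/|x|$.
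\end{example}

The last example exhibits a spike.

\begin{example}
Let $h(s)=1/s$ and let $\mu$ be the restriction of $\Hn$ to the disc $D=\{|x'|\le1/2,\ x_N=0\}$. The field
$$z=-\operatorname{sgn}(x_N)\,\chi_{\{|x'|\le1/2\}}\,e_N$$
satisfies $-\Div z=2\mu$. The functions $\varphi_n=T_k(1/2)\,(1-n\dist(\cdot,D))^+$ satisfy \eqref{d4} for $u=\frac12\chi_D$. Hence $u$ is a relaxed solution.

It is the only one, up to $m$-null sets. By Theorem \ref{unique} any relaxed solution $w$ equals $1/2$ $\mu$-a.e., so by Lemma \ref{level} it satisfies \eqref{d4} with the same $z$. The corresponding sequence is bounded in $W_0^{1,1}(\Omega)$ and $\int_\Omega(|\nabla\varphi_n|-|\partial_N\varphi_n|)\,dx\to0$. By the Cauchy--Schwarz inequality $\int_\Omega|\partial_1\varphi_n|\,dx\to0$, and so $w=0$ Lebesgue a.e.

Thus the solution is invisible in $L^1(\Omega)$. Its value on $D$ is nevertheless determined, and by Proposition \ref{plimit} it is the limit on $D$ of the solutions to the $p$-Laplace problems.
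\end{example}

\end{document}
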